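\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}{\le_{\rm st}}

\title{Cross Section, Inelasticity and the Maximum Hadron Energy in Air Showers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations with EPOS showed that lowering the cross section and the inelasticity raises the energy $M$ of the most energetic hadron at ground by up to 60\%. We prove general limits on this effect at finite depth. For any energy-conserving cascade of stable hadrons with $\tau=KX/\lambda$ (inelasticity $K$, depth $X$, interaction length $\lambda$), the ratio $\av{M}/E_0$ lies between $e^{-\tau}$ and $e^{-\tau/2}$. The lower limit is attained, and the upper one is optimal within a factor $4.2$ at every depth. We bound the gain from a change of cross section on both sides. Under Feynman scaling, giving more energy to the projectile-like hadron never gains more than the same relative reduction of the cross section. We extend this comparison to rising cross sections and determine a class of models in which less remnant break-up must raise $M$.
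\end{abstract}

\section{INTRODUCTION}

Hadrons in the core of an extensive air shower test the very forward region of interaction models. KASCADE found that EPOS~1.61 brings too little hadronic energy to the ground, and pointed to the cross section as the likely cause~\cite{kascade}. Pierog and Werner then reduced both the cross section and the remnant break-up. With the resulting EPOS~1.99, the maximum hadron energy at ground rose by up to 60\%~\cite{pw}.

The two parameters act on a shower in similar ways and are hard to separate~\cite{knapp}. Their effects have been studied by retuning generators~\cite{hoerandel,lhcr,ops} and by resampling their output~\cite{ueu,blazek}. Each such result holds for the generators that were run. Heitler-type models~\cite{matthews} give formulas, but do not describe the extreme of a fluctuating cascade. The theory of fragmentation processes does describe it~\cite{bertoin,klm,djpp}, but asymptotically at large depth and for a fixed splitting law. We know of no earlier theorem comparing the maximum energies of two models at a given depth.

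In this paper we prove such theorems. We find the range of $M$ allowed by the cross section and the inelasticity (Theorem~1), and bound its response to the cross section (Theorem~2), to the inelasticity (Theorem~3) and to remnant break-up (Theorem~4). The tools are standard: spectrum-weighted moments~\cite{ger}, their use for the largest fragment~\cite{bertoin}, convex ordering~\cite{ss,moa}, and sub- and supersolutions. No simulation is used.

\section{Cascade Model}

A hadron of species $a$ and energy $E\le E_0$ interacts at a bounded rate $\mu(a,E)=1/\lambda=\sigma/m_{\rm air}$ per unit slant depth. An \emph{event} replaces it by a finite or countable list of hadrons $(a_i,x_iE)$ with $\sum_ix_i\le1$. Short-lived particles are decayed within the event, and the missing energy leaves the hadronic cascade. The law of the event may depend on $a$ and $E$ and may contain any correlations. Different hadrons evolve independently.

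We write $M(a,E,t)$ for the largest hadron energy at depth $t$ below a primary $(a,E)$, with $M=0$ if no hadron is left. Arguments are dropped when they are clear. The ground is at depth $X$.

The decay of long-lived mesons is neglected. If decay removes hadrons, with total probability at most $\rho$ along any line of descent above an energy $\varepsilon$, it multiplies $P(M\ge\varepsilon)$ by a factor in $[1-\rho,1]$. This follows by conditioning on the shower without decays.

We use two orders between nonnegative random variables. The relation $U\st V$ means $P(U>u)\le P(V>u)$ for all $u$. The weaker relation $U\preceq V$ means $\av{\psi(U)}\le\av{\psi(V)}$ for all nondecreasing convex $\psi$, and it suffices to test smooth $\psi$. The order $\preceq$ is preserved by rescaling and by mixing. It is also preserved by maxima of independent variables, because $u\mapsto\psi(\max(u,v))$ is again nondecreasing and convex.

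\subsection{Cross section and inelasticity}

Let $x_{\max}$ be the largest fraction in an event. The inelasticity is $K=1-\av{x_{\max}}$, and the fraction of energy lost by the hadronic cascade is $f=1-\av{\sum_i x_i}$. For $p\ge1$ define
\[
k_p=\mu\,\av{1-x_{\max}^p},\qquad z_p=\mu\,\av{1-\textstyle\sum_ix_i^p},\qquad \tau=\mu KX .
\]
An overbar denotes the supremum over species and energies up to $E_0$, and an underbar the infimum. These quantities do not change if one adds events that leave the projectile untouched. They are therefore free of the target-diffraction ambiguity noted in~\cite{pw}.

From $1-x^p\le p(1-x)$ and $\sum_ix_i^2\le x_{\max}$ we have
\begin{equation}\label{basic}
k_1=\mu K,\qquad k_p\le p\,\mu K,\qquad z_1=\mu f,\qquad z_2\ge\mu K .
\end{equation}

\begin{lemma}\label{att}
For every model, $p\ge1$ and $t,d\ge0$,
\[
M(t)^p\preceq e^{\bar k_pd}\,M(t+d)^p,\qquad \av{M(t)^p}\le E^pe^{-\underline z_pt}.
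\]
\end{lemma}

\begin{proof}
Follow the most energetic hadron at depth $t$ and, after each event, its most energetic secondary. The $p$th power of this energy decreases on average at a relative rate at most $\bar k_p$, and it never exceeds $M^p$. Given the shower at depth $t$, the mean of $M(t+d)^p$ is thus at least $e^{-\bar k_pd}M(t)^p$. The conditional Jensen inequality gives the first claim. For the second, $M^p$ is at most the sum of the $p$th powers of all hadron energies. The mean of that sum decreases at a relative rate at least $\underline z_p$.
\end{proof}

\begin{lemma}\label{clock}
Let models $A$ and $B$ have the same events, and let $\theta>0$. If $\sigma_B\ge\theta\sigma_A$ for all species and energies, then $M_B(t)\st M_A(\theta t)$. If $\sigma_B\le\theta\sigma_A$, the order is reversed.
\end{lemma}

\begin{proof}
Build both showers on the same tree of events. Give each hadron the free path $\xi/\mu$, with the same unit exponential variable $\xi$ in both models. Energy does not increase along a line of descent. Hence $M(t)$ is the largest energy among all hadrons of the tree that interact below depth $t$, and it is nonincreasing in $t$. If $\sigma_B\ge\theta\sigma_A$, each interaction depth in $B$ is at most $1/\theta$ times that in $A$. The other case is symmetric.
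\end{proof}

Call a model \emph{regular} if the law of the species and fractions in an event does not depend on $E$ (Feynman scaling), and if
\[
0\le \frac{\partial\ln\sigma(a,E)}{\partial\ln E}\le\Delta .
\]
Any number of species is allowed. For a regular model put $b_p=\Delta\bar k_pX$.

\begin{lemma}\label{slope}
For a regular model, $0<c\le1$ and $t\le X$,
\begin{equation}\label{S}
c^p\,M(a,E,t)^p\ \preceq\ M(a,cE,t)^p\ \preceq\ c^{\,p-b_p}M(a,E,t)^p .
\end{equation}
\end{lemma}

\begin{proof}
Divide all energies in the shower of primary $cE$ by $c$. The result is a shower of primary $E$ with the same events and with rates between $c^\Delta\mu$ and $\mu$. Lemma~\ref{clock} gives
\[
c\,M(E,t)\st M(cE,t)\st c\,M(E,c^\Delta t).
\]
Apply Lemma~\ref{att} to the last term, with $d=(1-c^\Delta)t\le\Delta X\ln(1/c)$.
\end{proof}

In particular, the slope of $\ln\av{M}$ against $\ln E_0$ lies between $1-\Delta\bar\tau$ and $1$. Trading energy for depth in this way is the idea behind Linsley's elongation rate theorem~\cite{linsley}. Below, regularity is used only through~\eqref{S}.

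\subsection{Particle production}

To compare models with different events we need a comparison principle. Let $Y(a,E,t)$, $0\le t\le X$, be a family of random variables with $0\le Y\le CE^p$ for some $C\ge1$, and with $Y(a,E,0)=E^p$. Assume that $\av{\psi(Y)}$ is absolutely continuous in $t$ for smooth $\psi$. For a model $B$ define
\[
W_B=\max_iY(a_i,x_iE,t),
\]
where the event is drawn from $B$ and the variables $Y$ are independent given the event. For $Y=M_B^p$, conditioning on the first interaction gives the backward equation
\begin{equation}\label{back}
\partial_t\av{\psi(Y)}=\mu_B\big[\av{\psi(W_B)}-\av{\psi(Y)}\big].
\end{equation}

\begin{lemma}\label{comp}
Suppose that a family $Y$ satisfies~\eqref{back} with $\ge$ in place of $=$, for all $a$, $E$, almost all $t$ and all smooth nondecreasing convex $\psi$. Then $M_B^p\preceq Y$. With $\le$ in place of $=$, one has $Y\preceq M_B^p$.
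\end{lemma}

\begin{proof}
Give each hadron a clock of constant rate $\Lambda\ge\bar\mu_B$. When it rings, a $B$-event occurs with probability $\mu_B/\Lambda$, and otherwise nothing happens. Define a new family $TY$ as follows. If the clock does not ring before depth $t$, its value is $E^p$. If it first rings at depth $s<t$, its value is the maximum of independent variables $Y(\cdot,\cdot,t-s)$ for the hadrons present just afterwards.

The map $T$ preserves $\preceq$, since it consists of mixtures and independent maxima. Add $\Lambda\av{\psi(Y)}$ to both sides of the assumed inequality, multiply by $e^{\Lambda t}$ and integrate. This gives $TY\preceq Y$, and hence $T^nY\preceq Y$ for all $n$.

The variable $T^nY$ is obtained by running the $B$-shower and substituting $Y$ on each line at its $n$th ring. Let $R_n$ be the total energy of the hadrons at which this happens. Energy conservation gives
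\[
\av{R_n}\le E\,P\{{\rm Poisson}(\Lambda t)\ge n\}\longrightarrow0 .
\]
In this construction $|T^nY-M_B^p|\le CR_n^p$, so $\av{\psi(T^nY)}\to\av{\psi(M_B^p)}$. The reversed case is identical.
\end{proof}

We model a lower inelasticity by a transfer of energy to the leading hadron, in the spirit of the resampling in~\cite{ueu}. In each event of a model $A$, single out one secondary of the same species as the projectile, with fraction $x$. If there is none, add one with $x=0$. A model $B$ is a \emph{$g$-modification} of $A$ if its events arise by changing the fractions to
\begin{equation}\label{mod}
x'\le y:=gx+1-g,\qquad x_i'\le gx_i\quad\text{for the other secondaries}.
\end{equation}
Here $g=g(a,E)\in(0,1]$ is arbitrary, and so is the cross section of $B$. If equality holds in~\eqref{mod} and the chosen hadron is the most energetic one, then $K_B=gK_A$.

\section{AIR SHOWERS}

We now consider the ground level $X$ and a primary of energy $E_0$. For a reference model $A$ and a modified model $B$, define the gain
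\[
G_p=\big(\av{M_B^p}/\av{M_A^p}\big)^{1/p}.
\]
Thus $G_1$ is the gain of the mean and $G_2$ that of the root mean square. Rates without a model label belong to $A$.

\subsection{Range of the maximum energy}

\begin{theorem}\label{range}
(a) For every model and every $\varepsilon>0$,
\[
E_0e^{-\bar\tau}\le\av{M}\le\av{M^2}^{1/2}\le E_0e^{-\underline\tau/2},\qquad
P(M\ge\varepsilon)\le(E_0/\varepsilon)^2e^{-\underline\tau}.
\]
(b) For every $\tau>0$ there are two one-species models, with the same constant cross section, $K=1/2$ at all energies and $\mu KX=\tau$, for which
\[
\av{M}=E_0e^{-\tau}\qquad\text{and}\qquad\av{M}\ge0.24\,E_0e^{-\tau/2},
\]
respectively.
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{att} with $p=1$ and $p=2$, from~\eqref{basic}, and from Markov's inequality.

For (b), choose the unit of depth so that $\mu=2$ and $X=\tau$. In the first model each event has one hadron, with $x=1/2$. Then $\av{M}=E_0e^{-\tau}$.

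For the second model let $\varepsilon=2^{-m}E_0$, with an integer $m\ge0$ to be chosen. Above $\varepsilon$, a hadron splits into two equal ones. At or below $\varepsilon$, an event absorbs the hadron or leaves it unchanged, each with probability $1/2$. Thus $K=1/2$ throughout. Let $u_j(t)=P\{M(2^j\varepsilon,t)\ge\varepsilon\}$, extended by $1$ to $t<0$. Then $u_0=\min(1,e^{-t})$ and
\begin{equation}\label{rec}
u_j(t)=\int_0^\infty2e^{-2s}H\big(u_{j-1}(t-s)\big)\,ds,\qquad H(u)=2u-u^2 .
\end{equation}
We show that
\[
u_j(t)\ge U_j(t):=\frac{w^2}{(1+w)^2},\qquad w=2^je^{-t/2}.
\]
This is clear for $j=0$. Differentiation gives
\[
U_j+\tfrac12U_j'=\frac{w^2(1+2w)}{2(1+w)^3},\qquad U_{j-1}=\frac{w^2}{(2+w)^2},
\]
and therefore
\[
H(U_{j-1})-U_j-\tfrac12U_j'
=\frac{w^4}{(2+w)^2}\left[\frac{3+2w}{2(1+w)^3}-\frac1{(2+w)^2}\right]\ge0 .
\]
Since $U_j$ is bounded, integration by parts gives
\[
U_j(t)=\int_0^\infty2e^{-2s}\big(U_j+\tfrac12U_j'\big)(t-s)\,ds .
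\]
As $H$ increases on $[0,1]$, comparison with~\eqref{rec} proves the claim by induction.

Now choose $m$ so that $w=2^me^{-\tau/2}$ lies in $[1/\sqrt2,\sqrt2]$. Then
\[
\av{M}\ge\varepsilon\,U_m(\tau)=E_0e^{-\tau/2}\frac{w}{(1+w)^2}
\ge\frac{\sqrt2}{(1+\sqrt2)^2}\,E_0e^{-\tau/2},
\]
and the constant exceeds $0.24$.
\end{proof}

The same construction shows that the tail bound in (a), capped at 1, is optimal within a factor 4 for every $\varepsilon=2^{-m}E_0$. Indeed $w^2/(1+w)^2\ge\frac14\min(1,w^2)$.

The lower limit in (a) is the classical leading-particle attenuation. The theorem shows that the other secondaries can lengthen the attenuation length by a factor of 2, and no more.

\subsection{Reduced cross section}

\begin{theorem}\label{sigma}
Let $A$ and $B$ have the same events, with $\theta\le\sigma_B/\sigma_A\le\theta'$ for all species and energies, where $0<\theta\le\theta'\le1$.

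(a) One has $M_A(\theta'X)\st M_B(X)\st M_A(\theta X)$ and, for all $p\ge1$,
\[
1\le G_p\le e^{(1-\theta)\bar k_pX/p}\le e^{(1-\theta)\bar\tau}.
\]

(b) If $A$ is regular with one species and $p-b_p\ge1$, then
\[
G_p\ge\exp\big[(1-\theta')\,z_{p-b_p}(E_0)\,X/p\big].
\]
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas~\ref{clock} and~\ref{att} and from~\eqref{basic}. For (b), use~\eqref{back} for $A$ with $\psi(u)=u$. Bound the maximum by the sum and apply~\eqref{S}:
\[
\partial_t\av{M_A^p}\le\mu(E_0)\big[\av{\textstyle\sum_ix_i^{\,p-b_p}}-1\big]\av{M_A^p}.
\]
Integrate from $\theta'X$ to $X$ and use the first ordering in (a).
\end{proof}

Take one species with scaling and $\Delta=0$, and a uniform reduction $\sigma_B=(1-\delta)\sigma_A$. At every depth and for every multiplicity, the theorem gives
\begin{equation}\label{window}
e^{\delta\tau f/K}\le G_1\le e^{\delta\tau},\qquad e^{\delta\tau/2}\le G_2\le e^{\delta\tau}.
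\end{equation}
Events with one hadron attain both limits on $G_1$. If that hadron has a fixed fraction $x$, then $G_2=e^{\delta\tau(1+x)/2}$. Neither limit on $G_2$ can therefore be improved.

\subsection{Reduced inelasticity}

The next theorem converts a change of inelasticity into a change of cross section. Only the reference model has to be regular. The modification may depend on energy in any way, and may for example act only above a threshold.

\begin{theorem}\label{inel}
Let $A$ be regular, let $B$ be a $g$-modification of $A$, and let $0<\theta\le1$.

(a) Take $r\ge1$ and $p=r^2$ with $r^2-r\ge b_p$. If $g^r\sigma_B\ge\theta\sigma_A$ for all species and energies, then
\[
M_B(X)^p\preceq M_A(\theta X)^p,\qquad G_p\le e^{(1-\theta)\bar k_pX/p}.
\]
For $\Delta=0$ one may take $r=p=1$. In general $r^2-r\ge\Delta\bar\mu X$ suffices.

(b) If $b:=\Delta\bar\tau<1$ and $\sigma_B\ge\theta\sigma_A$, then
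\[
G_1\le e^{\theta\gamma X+(1-\theta)\bar\tau},\qquad
\gamma=\sup_{a,E}\frac{\mu\,(1-g)}{1-b}\,\av{(1-x)\,y^{-b}},
\]
with $x,y$ as in~\eqref{mod}. The expression under the supremum is taken to be zero where $g=1$.
\end{theorem}

\begin{proof}
(a) Put $Y(a,E,t)=M_A(a,E,\theta t)^p$ and $D=\av{\psi(W_A)}-\av{\psi(Y)}$. By~\eqref{back},
\[
\partial_t\av{\psi(Y)}=\theta\mu_AD ,
\]
and $D\le0$ because $M_A$ decreases with depth. With $h=g^r$, we will prove
\begin{equation}\label{key}
\av{\psi(W_B)}\le h\,\av{\psi(W_A)}+(1-h)\av{\psi(Y)} .
\end{equation}
Since $p-b_p\ge r$, equation~\eqref{S} gives, for every species and $c\le1$,
\begin{equation}\label{Sr}
c^pY(E)\preceq Y(cE)\preceq c^rY(E).
\end{equation}
In particular $Y$ increases with energy in the order $\preceq$. This settles the case $g=1$, so let $g<1$.

Fix an event of $A$. Let $R$ be the maximum of $Y(a_i,x_iE)$ over the secondaries other than the chosen one. Let $Q$ be an independent copy of $Y(a,yE)$, and put $\alpha=(x/y)^p$ and $\eta=y^{-r}$. Given the event, \eqref{Sr} yields
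\[
W_B\preceq\max(Q,hR),\qquad \max(\alpha Q,R)\preceq W_A,\qquad \eta Q\preceq Y(a,E).
\]
We claim that $h\alpha+(1-h)\eta\ge1$. As $p=r^2$, convexity of $u\mapsto u^r$ gives
\[
h\alpha+(1-h)\eta\ge\big[h(x/y)^r+(1-h)/y\big]^r=F(1/y)^r,
\]
where
\[
F(s)=\big(1-(1-g)s\big)^r+(1-g^r)s,\qquad 1\le s\le\frac1{1-g}.
\]
The function $F$ is convex, with $F(1)=1$ and $F'(1)=1-g^r-r(1-g)g^{r-1}\ge0$. So $F\ge1$, which proves the claim.

It follows that, for all values of $Q$ and $R$,
\[
\max(Q,hR)\le h\max(\alpha Q,R)+(1-h)\,\eta Q .
\]
Apply $\psi$, use its convexity, and average over $Q$, $R$ and the event. This proves~\eqref{key}.

Since $\mu_Bh\ge\theta\mu_A$ and $D\le0$, we obtain
\[
\mu_B\big[\av{\psi(W_B)}-\av{\psi(Y)}\big]\le\mu_BhD\le\theta\mu_AD=\partial_t\av{\psi(Y)} .
\]
Lemma~\ref{comp} gives the ordering, and Lemma~\ref{att} gives the bound on $G_p$.

(b) First let $\sigma_B=\sigma_A$. Take $p=1$ and $Y=e^{\gamma t}M_A(t)$, so that
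\[
\partial_t\av{\psi(Y)}=\mu\big[\av{\psi(W_A)}-\av{\psi(Y)}\big]+\gamma\av{Y\psi'(Y)} .
\]
Here \eqref{S} reads $cY(E)\preceq Y(cE)\preceq c^{1-b}Y(E)$. Fix an event. If $y=x$, then $W_B\preceq W_A$. Otherwise define $Q$ and $R$ as before, now with $\alpha=x/y<1$ and $\eta=y^{b-1}\ge1$. Then
\[
W_B\preceq\max(Q,R),\quad\max(\alpha Q,R)\preceq W_A,\quad xY\preceq\alpha Q,\quad\eta Q\preceq Y .
\]
Given the event, we therefore have
\begin{align*}
\av{\psi(W_B)}-\av{\psi(W_A)}
&\le\av{\psi(Q)-\psi(\alpha Q)}\\
&\le\frac{1-\alpha}{\eta-\alpha}\av{\psi(\eta Q)-\psi(\alpha Q)}\\
&\le\frac{1-\alpha}{\eta-\alpha}\av{\psi(Y)-\psi(xY)}\\
&\le\frac{(y-x)(1-x)}{y^b-x}\av{Y\psi'(Y)} .
\end{align*}
The first step uses monotonicity of $\psi$, and the second and fourth use its convexity. Now $y-x=(1-g)(1-x)$, and
\[
y^b-x\ge y^b(1-x^{1-b})\ge y^b(1-b)(1-x).
\]
Averaging over events gives $\mu[\av{\psi(W_B)}-\av{\psi(W_A)}]\le\gamma\av{Y\psi'(Y)}$. Lemma~\ref{comp} then yields $M_B(t)\preceq e^{\gamma t}M_A(t)$.

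For general $\sigma_B\ge\theta\sigma_A$, Lemma~\ref{clock} reduces the problem to this case at depth $\theta X$. Lemma~\ref{att} completes the proof.
\end{proof}

For $\Delta=0$, part (a) says that multiplying the inelasticity by $g$ is never more effective than multiplying the cross section by $g$. This holds for $\av{\psi(M)}$ with any nondecreasing convex $\psi$. For one species and uniform changes with $\tau_B\le\tau_A$ it gives
\begin{equation}\label{tt}
G_1\le e^{\tau_A-\tau_B}.
\end{equation}
Events with one hadron attain this limit.

For rising cross sections, the passage to higher moments in (a) cannot be avoided. Let $\mu(E)=\mu_0(E/E_0)^\Delta$ with $\Delta>0$, and let every event of $A$ absorb the hadron. Let $B$ have the same cross section and one secondary with $x'=\delta=1-g$. With $n=\mu_0X$,
\[
\frac{\av{M_B(X)}}{E_0}\ge e^{-n}+\delta(1-e^{-n})e^{-n\delta^\Delta},\qquad
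\frac{\av{M_A(g^rX)}}{E_0}=e^{-n}\big(1+rn\delta+O(\delta^2)\big).
\]
An ordering of the means for all small $\delta$ would need $r\ge(e^n-1)/n$, however small $\Delta$ is. No exponent $r$ depending only on $\Delta\bar\mu X$ can therefore work for the mean.

\subsection{Remnant break-up}

EPOS~1.99 lowers the inelasticity by exciting the remnant less often. Theorem~\ref{range} shows that the mean inelasticity alone cannot fix the sign of the effect on $M$. The following condition does.

\begin{theorem}\label{merge}
Let $A$ be regular and $p-b_p\ge1$. Suppose that $\sigma_B\le\sigma_A$, and that the events of $B$ arise from those of $A$ by merging disjoint groups of secondaries. Each group consists of one species, and becomes one hadron of that species with at least the summed energy. The choice of groups may be random and energy dependent. Then $M_A(X)^p\preceq M_B(X)^p$, and so $G_p\ge1$.
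\end{theorem}

\begin{proof}
Take $Y=M_A^p$ and normalize $\psi(0)=0$. Let fractions $x_i$ be merged into $y\ge\sum_ix_i$. By~\eqref{S}, $Y(x_iE)\preceq(x_i/y)Y(yE)$. Convexity then gives
\[
\av{\psi(\max_iY(x_iE))}\le\sum_i\av{\psi(Y(x_iE))}\le\sum_i\frac{x_i}{y}\av{\psi(Y(yE))}\le\av{\psi(Y(yE))}.
\]
Hence $W_A\preceq W_B$. With $D=\av{\psi(W_A)}-\av{\psi(Y)}\le0$,
\[
\mu_B\big[\av{\psi(W_B)}-\av{\psi(Y)}\big]\ge\mu_BD\ge\mu_AD=\partial_t\av{\psi(Y)} .
\]
The reversed form of Lemma~\ref{comp} applies.
\end{proof}

This covers a pion remnant that breaks into hadronically interacting pions. For a nucleon remnant that emits mesons the conclusion can fail. Take constant rates $\mu_N$ and $\mu_\pi$, and let mesons be absorbed when they interact. In $B$, a nucleon event leaves one nucleon with fraction $y<1$. In $A$, this remnant splits equally into a nucleon and a meson. Then
\[
\av{M_B^p}=E_0^pe^{-(1-y^p)\mu_NX},\qquad
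\av{M_A^p}\ge(yE_0/2)^p(1-e^{-\mu_NX})e^{-\mu_\pi X}.
\]
If $\mu_\pi<(1-y^p)\mu_N$, the less inelastic model $B$ has the \emph{smaller} moment at large depth.

\subsection{The KASCADE depth}

We evaluate the bounds for a gain of $1.6$ at $X=1022$~g/cm$^2$. The inputs are illustrative round values, not numbers extracted from EPOS.

Assume first that $\lambda\ge54$~g/cm$^2$ and $K\le0.7$ for all hadrons, so that $\bar\tau\le13.3$. If only the cross sections are lowered, Theorem~\ref{sigma} shows that $G_1=1.6$ needs a reduction of at least 3.5\% at some energy. For a regular model with $\Delta=0.06$, Theorem~\ref{inel}(a) applies with $r=1.7$ and $p=2.89$. It gives $G_p\le e^{6.6(1-\theta)}$. At fixed cross section, $G_p=1.6$ then needs $1-g$ to exceed 4\% at some energy.

Next take a scaling cascade of one species, with constant $\lambda=100$~g/cm$^2$, $K=0.65$ and $f=0.3$, so that $\tau\simeq6.6$. By~\eqref{window}, $G_1\ge1.6$ requires a uniform cross section reduction of at least 7\%, and a reduction of 15.4\% guarantees it. By~\eqref{tt}, a $g$-modification also needs at least 7\%. At the same $\tau$, the two models of Theorem~\ref{range}(b) differ in $\av{M}$ by more than a factor of 6, although their cross sections and inelasticities agree.

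In the superposition model, $M$ for a nucleus is a maximum over independent nucleon showers. The orderings and the upper bounds on the gain in Theorems~\ref{sigma}--\ref{merge} therefore hold for nuclear primaries as well.

\section{Summary}

The link between cross section, inelasticity and maximum hadron energy, found in~\cite{pw} by comparing two versions of one generator, obeys general inequalities at every depth. The product of cross section and inelasticity fixes the attenuation length of $\av{M}$ within a factor of 2, and this factor is optimal. A lower cross section always raises $M$, by a bounded amount. Under scaling, a transfer of energy to the projectile-like hadron is at most as effective, and for rising cross sections the comparison holds for a higher moment with an explicit exponent. Less remnant break-up raises $M$, in the sense of Theorem~\ref{merge}, when the fragments are of the same species as the remnant. Otherwise it can lower $M$.

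Theorems~\ref{range} and~\ref{sigma}(a) allow any energy dependence. The other results need property~\eqref{S}, which we proved under Feynman scaling and have not verified for a particular generator. The bound on the mean in Theorem~\ref{inel}(b) becomes weak as $\Delta\bar\tau$ approaches 1. Whether a given generator agrees with KASCADE data remains a question for simulation with decays and detector response.

\end{document}
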